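\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title{CAT(0) groups that embed in no simple CAT(0) group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Boone--Higman embedding theorem fails within the class of CAT(0) groups. No simple CAT(0) group contains the Leary--Minasyan group, and none contains an irreducible uniform lattice of $\PSL_2(\R)^3$. More generally, a hereditarily just infinite CAT(0) group is linear as soon as it contains an irreducible uniform lattice of a semisimple Lie group of rank at least three with at least two simple factors. The obstruction is a fixed-point property: when such a lattice lies in a CAT(0) group, it normalises a compact open subgroup of every totally disconnected isometry group containing that group. This settles the case of products, and we treat buildings directly. The recent rank rigidity theorems of Cavallucci, Lytchak and Stadler reduce the general case to these two.
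\end{abstract}

\tableofcontents

\section{Introduction}

A fixed-point property prevents a group from acting on certain spaces, and so from embedding in certain groups. At the end of his study of fixed-point properties on median graphs, Genevois asks whether every cubulable group embeds in a simple cubulable group \cite[Question~4.8]{Gen}. This is a geometric form of the Boone--Higman problem: can a non-positively curved group be placed in a simple group without giving up its geometry? In this article we consider the question for \emph{CAT(0) groups}, that is, groups acting geometrically (properly and cocompactly, by isometries) on proper CAT(0) spaces. We show that the answer is negative, already for classical arithmetic groups. Our examples are not cubulable, and the cubical question remains open.

\paragraph{State of the art.}
Boone and Higman conjectured that every finitely generated group with solvable word problem embeds in a finitely presented simple group; see the survey \cite{BBMZ}. Two recent preprints prove this, with a simple group of type $F_\infty$ \cite{OA1,OA2}. In particular, neither the word problem nor finiteness properties keep a CAT(0) group out of a simple group.

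The first infinite simple CAT(0) groups were the lattices in products of trees of Burger and Mozes \cite{BM}. Examples are now also known in products of Davis complexes \cite{AL} and in exotic Euclidean buildings \cite{TW}. Caprace and Monod's structure theory \cite{CM1,CM2} implies that a minimal space on which a simple group acts geometrically has a totally disconnected isometry group. This does not by itself restrict subgroups: for any CAT(0) group $H$, the free product $H\ast \Z$ acts geometrically on a tree of spaces whose isometry group can be taken to be totally disconnected.

The groups considered below are known not to embed in cubulable groups. For higher rank lattices this follows from the fixed-point theorem of Chatterji, Fern\'os and Iozzi \cite{CFI}. For the Leary--Minasyan group it follows from \cite{HP}, and Valiunas proved that this group embeds in no biautomatic group \cite{Val}. These obstructions say nothing about CAT(0) overgroups, since the groups in question are themselves CAT(0). We know of no earlier example of a CAT(0) group that embeds in no simple CAT(0) group.

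\paragraph{Main results.}
By a \emph{product lattice} we mean an irreducible uniform lattice $H$ in $S=S_1\times\cdots\times S_k$, where $k\geq 2$ and the $S_i$ are connected, non-compact, centre-free simple real Lie groups. Its \emph{rank} is the real rank of $S$. It acts geometrically on the symmetric space of $S$. The \emph{Leary--Minasyan group}
$$L=\langle a,b,t \mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle$$
acts geometrically on the product of the Euclidean plane and a tree \cite{LM}.

\begin{thm}\label{thm:Simple}
No simple CAT(0) group contains $L$, and no simple CAT(0) group contains a product lattice of rank $\geq 3$. No simple group acting geometrically on a geodesically complete proper CAT(0) space contains a product lattice of any rank.
\end{thm}

\noindent
Thus there are two quite different kinds of counterexample.
\begin{itemize}
\item The group $L$ is torsion-free, with three generators and three relations.
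\item Take a quaternion division algebra over a totally real cubic field that splits at the three real places. The units of norm one in a maximal order give a product lattice in $\PSL_2(\R)^3$. A torsion-free subgroup of finite index is a linear group, and it is the fundamental group of a closed non-positively curved $6$-manifold.
\end{itemize}

\noindent
Theorem~\ref{thm:Simple} is a consequence of a rigidity statement. An infinite group is \emph{hereditarily just infinite} if every non-trivial normal subgroup of every finite-index subgroup has finite index. Infinite simple groups have this property, and so do product lattices.

\begin{thm}\label{thm:Main}
Let $\Gamma$ be a hereditarily just infinite group acting geometrically on a proper CAT(0) space $X$.
\begin{itemize}
\item[(i)] $\Gamma$ does not contain $L$.
\item[(ii)] Suppose that $\Gamma$ contains a product lattice $H$, and that $H$ has rank $\geq 3$ or $X$ is geodesically complete. Then $\Gamma$ is linear.
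\end{itemize}
\end{thm}

\noindent
The proof opposes two statements about the action of a totally disconnected locally compact group, by conjugation, on the set of its compact open subgroups. The first provides a fixed point, and it is the heart of the article.

\begin{thm}\label{thm:Fix}
Let $\Gamma$ act geometrically on a proper CAT(0) space $X$, and let $G\leq \Isom(X)$ be a closed totally disconnected subgroup containing the image of $\Gamma$. Every product lattice $H\leq \Gamma$ normalises a compact open subgroup of $G$.
\end{thm}

\noindent
Proposition~\ref{prop:Scale} is a simpler counterpart for $L$. The second statement forbids fixed points.

\begin{thm}\label{thm:NoFix}
Let $X_1,X_2$ be unbounded proper CAT(0) spaces and let $G_i\leq \Isom(X_i)$ be closed totally disconnected subgroups. Let $\Gamma$ be a hereditarily just infinite group acting geometrically on $X_1\times X_2$ through $G_1\times G_2$. Then no element of infinite order in $\Gamma$ normalises a compact open subgroup of $G_1\times G_2$.
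\end{thm}

\noindent
Theorem~\ref{thm:Fix} is in the spirit of the work of Shalom and Willis \cite{SW}, extended in \cite{SVW}, on homomorphisms from non-uniform arithmetic lattices to arbitrary totally disconnected groups. Their arguments use unipotent elements of the lattice, and a uniform lattice has none. We use instead the unipotent subgroups of $S$, which act on a convex subspace of $X$ by Monod's superrigidity theorem \cite{Mon}. Two classical devices enter: Mautner's lemma, and the compactness argument by which Boyle and Lind produce non-expansive half-spaces \cite{BL}. The proof of Theorem~\ref{thm:NoFix} is close to known arguments giving non-injective projections of lattices in products; compare \cite{BM,CM2,CW}.

Theorems~\ref{thm:Fix} and~\ref{thm:NoFix} rely only on published results. So does Theorem~\ref{thm:Models}, which gives the conclusions of Theorem~\ref{thm:Main} for products, symmetric spaces and buildings. To reach arbitrary spaces we quote rank rigidity from two preprints of Cavallucci, Lytchak and Stadler: \cite{CLS1} for geodesically complete spaces, and \cite{CLS2}, which its authors present as a proposed proof, for the others. They are used only through Theorem~\ref{thm:RR}, in the last step. Without \cite{CLS2}, Theorems~\ref{thm:Simple} and~\ref{thm:Main} hold for geodesically complete spaces.

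\section{A fixed-point property for product lattices}

This section is devoted to Theorem~\ref{thm:Fix}. In Section~\ref{sec:Extend} we extend the action of $H$ to $S$ on a convex subspace $Z\subset X$. In Section~\ref{sec:Horo} we show that an element of $G$ with bounded displacement along a horosphere of $Z$ has constant displacement on the whole $S$-orbit. In Section~\ref{sec:Open} we deduce that these elements form an open subgroup.

We use the following facts freely. A product lattice is finitely generated, has finite abelianisation, and projects densely to each $S_i$ \cite{Mar}. Its finite-index subgroups are product lattices. A closed subgroup of the isometry group of a proper space acts properly. In a totally disconnected locally compact group, the compact open subgroups form a basis of neighbourhoods of the identity, and every compact subgroup lies in one of them.

\subsection{Extending the action}\label{sec:Extend}

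Superrigidity requires the absence of fixed points at infinity. We arrange this first.

\begin{lemma}\label{lem:NoInfinity}
Let $\Gamma$ act geometrically on a proper CAT(0) space $X$, and let $H\leq\Gamma$ be finitely generated with finite abelianisation. There is a non-empty closed convex $H$-invariant subspace $Y\subset X$ such that $H$ fixes no point of $\partial Y$.
\end{lemma}

\begin{proof}
We recall a standard observation. For a finite set $F\subset \Gamma$ and $\rho\geq 0$, the centraliser $C_\Gamma(F)$ acts cocompactly on
$$X(F,\rho)=\{x\in X \mid d(x,fx)\leq\rho \text{ for all } f\in F\}.$$
Indeed, write $X=\Gamma D$ with $D$ compact. If $\gamma D$ meets $X(F,\rho)$, then the tuple $(\gamma^{-1}f\gamma)_{f\in F}$ belongs to a finite set. Hence $\gamma$ belongs to one of finitely many cosets $C_\Gamma(F)\gamma_j$.

The ranks of the free abelian subgroups of $\Gamma$ are bounded. Let $B\simeq \Z^m$ have maximal rank among those contained in $C_\Gamma(H)$. By the flat torus theorem \cite[II.7.1]{BH}, $\Min(B)$ splits as $\R^m\times Y$. Here $B$ acts cocompactly on $\R^m$ and trivially on $Y$, and $C_\Gamma(B)$ preserves the splitting and acts on $\R^m$ by translations. Since $H$ has finite abelianisation, it acts trivially on $\R^m$. We identify $Y$ with the $H$-invariant subspace $\{0\}\times Y$.

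Suppose that $H$ fixes $\xi\in\partial Y$. Let $\Sigma$ be a finite generating set of $H$. The displacement of each $\sigma\in\Sigma$ is bounded along a ray to $\xi$. So, for large $\rho$, the closed convex set $Y_\rho=Y\cap X(\Sigma,\rho)$ is unbounded. Let $F$ be the union of $\Sigma$ and a basis of $B$. By the observation above, $C_\Gamma(F)$ acts geometrically on $\R^m\times Y_\rho$. Hence $C_\Gamma(F)/B$ acts geometrically on $Y_\rho$. An infinite CAT(0) group contains an element of infinite order \cite{Swe}. A lift of such an element generates, together with $B$, a copy of $\Z^{m+1}$ in $C_\Gamma(H)$. This contradicts the choice of $B$.
\end{proof}

\begin{prop}\label{prop:Extend}
Let $\Gamma$ act geometrically on a proper CAT(0) space $X$, and let $H\leq\Gamma$ be a product lattice in $S$. There exist
\begin{itemize}
\item a closed convex $H$-invariant subspace $Z\subset X$, on which the action of $H$ extends to a continuous isometric action of $S$;
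\item an Iwasawa decomposition $S=NAK$, with $A=\exp\fa$, and a point $z\in Z$ such that $w\mapsto e^wz$ is an affine bijection from $\fa$ onto a flat of $Z$.
\end{itemize}
\end{prop}

\begin{proof}
Monod's theorem \cite[Theorem~6]{Mon} includes the following statement. If an irreducible uniform lattice in a product of at least two locally compact $\sigma$-compact groups acts on a proper CAT(0) space with no fixed point at infinity, then the action extends continuously to the product on some non-empty closed convex invariant subspace. Applying this to the subspace $Y$ of Lemma~\ref{lem:NoInfinity} gives $Z$.

Every Cartan subgroup of $S$ has a conjugate that meets $H$ in a uniform lattice \cite{PR}. So we can choose the Iwasawa decomposition, and a compact torus $T$ commuting with $A$, such that $H\cap TA$ is cocompact in $TA$. Let $B$ be a free abelian subgroup of finite index in $H\cap TA$. Its rank is $r=\dim\fa$. As a subgroup of $\Gamma$, it acts properly and by semisimple isometries on $X$, and hence on $Z$. Its minimal set in $Z$ therefore splits as $\R^r\times C$.

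The group $TA$ centralises $B$. So it acts on $\R^r$ by translations, and on $C$ through the compact group $TA/B$, which fixes a point $c$. Take $z=(0,c)$. The compact group $T$ acts trivially on $\R^r$ and $B$ acts cocompactly, so $A$ acts simply transitively on $\R^r\times\{c\}$.
\end{proof}

\subsection{Displacement along horospheres}\label{sec:Horo}

Until the end of Section~\ref{sec:Open}, we fix $\Gamma,X,G,H$ as in Theorem~\ref{thm:Fix}, and $Z,z,N,A,K$ as in Proposition~\ref{prop:Extend}. The group $S$ acts only on $Z$, while $G$ acts on $X$ and need not preserve $Z$. For $u\in G$ and $g\in S$, set
$$\varphi_u(g)=d(gz,u\cdot gz).$$
This is continuous in $(u,g)$. We have $\varphi_{uu'}\leq\varphi_u+\varphi_{u'}$ and $\varphi_{u^{-1}}=\varphi_u$. Moreover,
\begin{align}
&\varphi_{huh^{-1}}(hg)=\varphi_u(g) &&\text{for all } h\in H,\label{eq:Equiv}\\
&|\varphi_u(gs)-\varphi_u(g)|\leq 2d(z,sz) &&\text{for all } s\in S,\label{eq:Lip}\\
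&w\mapsto\varphi_u(ge^w) \text{ is convex on } \fa.\label{eq:Conv}
\end{align}
For a restricted root $\alpha$, let $N_\alpha=\exp(\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha})$. Let $M=S/K$ be the symmetric space, with base point $o$.

\begin{definition}
A closed subgroup $R\leq S$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $R$ is normalised by $NA$;
\item[(A2)] for some subspace $\fb\subset\fa$, the group $R$ is generated by $\exp\fb$ and by some subgroups $N_\alpha$ with $\alpha|_\fb\neq0$;
\item[(A3)] $HgR$ is dense in $S$ for every $g\in S$.
\end{itemize}
\end{definition}

\noindent
For instance, $S$ is admissible. The next lemma is where higher rank and irreducibility matter.

\begin{lemma}\label{lem:Admissible}
Every horosphere of $M$ contains $gR\cdot o$ for some $g\in S$ and some admissible subgroup $R$.
\end{lemma}

\begin{proof}
After translating by an element of $S$, the horosphere is $\{ne^wo \mid n\in N,\ w\in v^\perp\}$ for a unit vector $v$ in the closed positive Weyl chamber. Put $\fb=v^\perp$.

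Suppose first that no simple root vanishes on $\fb$. Take $R=N\exp\fb$, which is normal in $NA$. The subgroups $N_\alpha$ with $\alpha$ simple generate $N$, so (A2) holds. Since $H$ is uniform, $N$ acts minimally on $H\backslash S$ by Veech's theorem \cite{Vee}, so (A3) holds.

Suppose now that a simple root $\alpha$ vanishes on $\fb$. Then $\alpha$ is a positive multiple of $\langle v,\cdot\rangle$, so it is dominant. Distinct simple roots have non-positive inner products, so $\alpha$ is orthogonal to all the other simple roots. It is therefore the simple root of a factor $S_j$ of rank one, and $\fb$ is the sum of the Cartan subspaces of the other factors. Take $R=\prod_{i\neq j}S_i$. The orbit $R\cdot o$ lies in the horosphere, and (A1) and (A2) hold. Condition (A3) holds because $H$ projects densely to $S_j$.
\end{proof}

\begin{lemma}\label{lem:Mautner}
Let $R$ be admissible. If $\varphi_u$ is bounded on a coset $gR$, then it is constant on $gR$.
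\end{lemma}

\begin{proof}
Let $g'\in gR$. By \eqref{eq:Conv}, the bounded function $w\mapsto\varphi_u(g'e^w)$ on $\fb$ is constant. Let $N_\alpha$ be one of the subgroups in (A2), and let $n\in N_\alpha$. Choose $w\in\fb$ with $\alpha(w)>0$. By \eqref{eq:Lip},
$$|\varphi_u(g'n)-\varphi_u(g')|=|\varphi_u(g'ne^{tw})-\varphi_u(g'e^{tw})|\leq 2d(z,e^{-tw}ne^{tw}z),$$
and the right-hand side tends to $0$ as $t\to+\infty$. So $\varphi_u|_{gR}$ is invariant under right multiplication by a generating set of $R$.
\end{proof}

\noindent
The next statement uses total disconnectedness in an essential way. In the isometry group of $M$ itself, the non-trivial elements of $N$ would contradict it.

\begin{prop}\label{prop:Horo}
Let $R$ be admissible and let $u\in G$. If $\varphi_u$ is bounded on some coset of $R$, then $\varphi_u$ is constant on $S$.
\end{prop}

\begin{proof}
For $g\in S$, let
$$P(g)=\{u\in G\mid \varphi_u \text{ is bounded on } gR\}.$$
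This is a subgroup of $G$. By Lemma~\ref{lem:Mautner}, we may replace ``bounded'' with ``constant'', so $P(g)$ is closed. Clearly $P(gr)=P(g)$ for $r\in R$, and \eqref{eq:Equiv} gives $P(hg)=hP(g)h^{-1}$ for $h\in H$. For $l\in NA$ we have $glR=gRl$, so \eqref{eq:Lip} gives
\begin{equation}\label{eq:SameP}
P(gl)=P(g)\quad\text{for all } l\in NA.
\end{equation}
Let $\Orb(g)$ be the orbit $P(g)\cdot gz\subset X$, with base point $gz$. It is closed in $X$, so it is a proper metric space. Its metric is given by $d(u\cdot gz,u'\cdot gz)=\varphi_{u^{-1}u'}(g)$.

\begin{claim}\label{claim:Isometric}
The pointed metric spaces $\Orb(g)$, $g\in S$, are pairwise isometric.
\end{claim}

\noindent
For $h\in H$ and $r\in R$, the map $u\cdot gz\mapsto huh^{-1}\cdot hgrz$ is a pointed isometry $\Orb(g)\to\Orb(hgr)$. This follows from \eqref{eq:Equiv} and Lemma~\ref{lem:Mautner}. Given $g,g'\in S$, use (A3) to choose $g_n\in HgR$ converging to $g'$, and let $\iota_n:\Orb(g)\to\Orb(g_n)\subset X$ be pointed isometries. By the Arzel\`a--Ascoli theorem, a subsequence converges to an isometric embedding $\iota:\Orb(g)\to X$ with $\iota(gz)=g'z$.

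Let $y\in\Orb(g)$, and write $\iota_n(y)=u_n\cdot g_nz$ with $u_n\in P(g_n)$. The sequence $(u_n)$ is relatively compact in $G$. Along a subsequence it converges to some $u$, and for all $r\in R$,
$$\varphi_u(g'r)=\lim\varphi_{u_n}(g_nr)=\lim\varphi_{u_n}(g_n)=\varphi_u(g').$$
Hence $u\in P(g')$ and $\iota(y)=u\cdot g'z\in\Orb(g')$.

So $\Orb(g)$ embeds in $\Orb(g')$ as a pointed metric space, and by symmetry $\Orb(g')$ embeds in $\Orb(g)$. A pointed isometric embedding of a proper metric space into itself is onto, since it maps each closed ball around the base point isometrically into itself, and these balls are compact. This proves Claim~\ref{claim:Isometric}.

\medskip\noindent
For $\delta>0$, say that two points of $\Orb(g)$ lie in the same \emph{$\delta$-component} if they are joined by a finite sequence in $\Orb(g)$ with steps of length $<\delta$. Let $Q_\delta(g)$ be the subgroup generated by $\{u\in P(g)\mid\varphi_u(g)<\delta\}$. It is open in $P(g)$ and contains the stabiliser of $gz$ in $P(g)$. The $\delta$-components are the sets $uQ_\delta(g)\cdot gz$ with $u\in P(g)$. In particular, $Q_\delta(g)$ consists of the elements of $P(g)$ that send $gz$ into its own $\delta$-component.

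\begin{claim}\label{claim:Q}
There exist $\delta,D>0$ such that, for every $g\in S$, the $\delta$-components of $\Orb(g)$ have diameter $\leq D$ and $Q_\delta(gl)=Q_\delta(g)$ for all $l\in NA$.
\end{claim}

\noindent
Let $V$ be a compact open subgroup of $P(1)$ containing the stabiliser of $z$. The compact sets $\{u\in P(1)\mid\varphi_u(1)\leq\varepsilon\}$ decrease to this stabiliser as $\varepsilon\to0$. So $Q_\varepsilon(1)\leq V$ for some $\varepsilon>0$. Only finitely many subgroups lie between the open subgroup $Q_{\varepsilon/2}(1)$ and $V$. Hence $Q_\delta(1)=Q_{\delta'}(1)$ for some $\varepsilon/2\leq\delta<\delta'\leq\varepsilon$.

In other words, the base point of $\Orb(1)$ has the same $\delta$-component and $\delta'$-component, of some finite diameter $\leq D$. By Claim~\ref{claim:Isometric}, the same holds in every $\Orb(g)$. This gives the bound on diameters, and it shows that $Q_\delta(g)=Q_{\delta'}(g)$ for all $g$. If $l\in NA$ satisfies $2d(z,lz)<\delta'-\delta$, then \eqref{eq:Lip} and \eqref{eq:SameP} give
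$$Q_\delta(g)\leq Q_{\delta'}(gl)=Q_\delta(gl)\leq Q_{\delta'}(g)=Q_\delta(g).$$
Such elements $l$ form a neighbourhood of the identity in the connected group $NA$, so they generate it. This proves Claim~\ref{claim:Q}.

\medskip\noindent
Now fix $g\in S$ and $u\in P(g)$, and put $Q=Q_\delta(g)$. For $l\in NA$, let
$$m(l)=\inf_{q\in Q}\varphi_{uq}(gl).$$
By \eqref{eq:Lip}, $m$ is continuous. By \eqref{eq:SameP} and Claim~\ref{claim:Q}, $m(l)$ is the distance from the base point of $\Orb(gl)$ to the $\delta$-component containing $u\cdot glz$. The space $\Orb(1)$ has countably many $\delta$-components, so Claim~\ref{claim:Isometric} shows that $m$ takes values in a countable set. As $NA$ is connected, $m$ is constant. Therefore
$$\varphi_u(gl)\leq m(1)+D\quad\text{for all } l\in NA.$$
Since $S=gNAK$ and $K$ is compact, $\varphi_u$ is bounded on $S$ by \eqref{eq:Lip}. Lemma~\ref{lem:Mautner}, applied to the admissible subgroup $S$, shows that it is constant.
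\end{proof}

\subsection{Proof of the fixed-point property}\label{sec:Open}

\begin{proof}[Proof of Theorem~\ref{thm:Fix}.]
Let $P$ be the group of those $u\in G$ for which $\varphi_u$ is bounded on $S$. By Lemma~\ref{lem:Mautner}, each such $\varphi_u$ is a constant $|u|$, and $P$ is closed. By \eqref{eq:Equiv}, $H$ normalises $P$ and $|huh^{-1}|=|u|$. As in the proof of Claim~\ref{claim:Q}, for small $\varepsilon>0$ the group
$$W=\langle u\in P \mid |u|<\varepsilon\rangle$$
is compact and open in $P$. It is normalised by $H$. So it suffices to prove that $P$ is open in $G$.

Choose a compact open subgroup $U\leq G$ with $U\cap P\leq W$, and set $\Omega=WU$. This is a compact open subset of $G$, and $\Omega\cap P=W$. For $n\geq1$, let
$$V_n=\{u\in G\mid h^{-1}uh\in\Omega \text{ for all } h\in H \text{ with } d(o,ho)\leq n\}.$$
This is an open neighbourhood of the identity. We will show that $V_n\subset P$ for some $n$.

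Suppose not, and choose $u_n\in V_n\setminus P$. If $h^{-1}u_nh$ belonged to $\Omega$ for all $h\in H$, then $\varphi_{u_n}$ would be bounded on $H$ by \eqref{eq:Equiv}. It would then be bounded on $S$, by \eqref{eq:Lip} and the compactness of $H\backslash S$. So there is an $h_n\in H$ with
$$v_n:=h_n^{-1}u_nh_n\notin\Omega.$$
Choose it with $d(o,h_no)$ minimal. This distance exceeds $n$. By minimality, $h^{-1}v_nh\in\Omega$ whenever $d(h_n^{-1}o,ho)<d(h_n^{-1}o,o)$.

After passing to a subsequence, the functions $d(h_n^{-1}o,\cdot)-d(h_n^{-1}o,o)$ converge to a Busemann function $\beta$ on $M$. Let
$$H_\beta=\{h\in H\mid\beta(ho)<0\}.$$
Since $H$ acts cocompactly on $M$, the horosphere $\{\beta=0\}$ lies in a bounded neighbourhood of $H_\beta\cdot o$. In particular $H_\beta\neq\emptyset$. For each $h\in H_\beta$, we have $v_n\in h\Omega h^{-1}$ for all large $n$. As $\Omega$ is compact, a subsequence of $(v_n)$ converges to some $v\in G$, and
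$$h^{-1}vh\in\Omega\quad\text{for all } h\in H_\beta.$$
As $\Omega$ is open, $v\notin\Omega$.

By \eqref{eq:Equiv}, $\varphi_v$ is bounded on $H_\beta$. By \eqref{eq:Lip}, it is then bounded on $\{g\in S\mid\beta(go)=0\}$. Lemma~\ref{lem:Admissible} and Proposition~\ref{prop:Horo} imply that $v\in P$. For $h\in H_\beta$ we get $h^{-1}vh\in\Omega\cap P=W$. Since $H$ normalises $W$, it follows that $v\in W\subset\Omega$. This is a contradiction.
\end{proof}

\section{A fixed-point property for irrational rotations}

For the Leary--Minasyan group, only one feature of the presentation is needed.

\begin{definition}
A \emph{rotation pair} in a group consists of a subgroup $B$, identified with $\Z^2\subset\R^2$, and an element $t$ with the following property. There is a Euclidean rotation $\varrho$ of infinite order such that $tbt^{-1}=\varrho(b)$ for all $b$ in a finite-index subgroup of $B$.
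\end{definition}

\noindent
In $L$, the pair $(\langle a,b\rangle,t)$ is a rotation pair, with angle $\arccos(3/5)$. If a group contains a rotation pair $(B,t)$, then every finite-index subgroup contains one of the form $(mB,t^m)$.

\begin{prop}\label{prop:Scale}
Let $(B,t)$ be a rotation pair in a group $\Gamma$, and let $\Gamma\to G$ be a homomorphism to a totally disconnected locally compact group. Then every element of $B$ normalises a compact open subgroup of $G$.
\end{prop}

\begin{proof}
We use Willis's scale function $s:G\to\{1,2,\ldots\}$ \cite{Wil}. An element $g$ normalises a compact open subgroup if and only if $s(g)=s(g^{-1})=1$. Moreover, by \cite{Mol}, for any compact open subgroup $U$,
$$s(g)=\lim_{n\to\infty}[g^nUg^{-n}:g^nUg^{-n}\cap U]^{1/n}.$$
It follows that $s$ is invariant under conjugation and that $s(g^n)=s(g)^n$ for $n\geq0$. The index $[gUg^{-1}:gUg^{-1}\cap U]$ is submultiplicative in $g$, so $s(gg')\leq s(g)s(g')$ whenever $g$ and $g'$ commute.

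Thus $\ell=\log s$ is non-negative, subadditive and positively homogeneous on $B=\Z^2$. It extends to a continuous positively homogeneous function on $\R^2$. This function is invariant under $\varrho$, whose powers are dense in $\mathrm{SO}(2)$. So $\ell(b)=c\|b\|$ for some $c\geq0$.

The scales of $(1,0)$ and $(1,1)$ are then $m=e^c$ and $m^{\sqrt2}$, and both are positive integers. If $m\geq2$, then $m^{\sqrt2}$ is transcendental by the Gelfond--Schneider theorem. Hence $m=1$, and $s$ is identically $1$ on $B$.
\end{proof}

\noindent
We also record the geometry of a rotation pair.

\begin{lemma}\label{lem:Screw}
Let $\Gamma$ act geometrically on a proper CAT(0) space $X$, and let $(B,t)$ be a rotation pair in $\Gamma$. There is a flat plane $F\subset X$ such that $t$ acts on $\partial F$ as a rotation of infinite order. Moreover, $X$ contains a flat of dimension three.
\end{lemma}

\begin{proof}
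Let $F$ be a plane on which $B$ acts cocompactly by translations. Translation length is invariant under conjugation. So the norm that $F$ induces on $B\otimes\R$ is $\varrho$-invariant, and is a multiple of the standard one. For non-zero $b$ in a finite-index subgroup of $B$, the element $t$ sends the attracting point of $b$ to that of $\varrho(b)$. These points are dense in $\partial F$, so $t$ acts on $\partial F$ as $\varrho$.

The union of the flats with boundary $\partial F$ is closed, convex and $t$-invariant, and it splits as $F\times C$ \cite[Section~2.3]{KL}. On the factor $F$, the isometry $t$ has linear part $\varrho$, so it has a fixed point. But $t$ has infinite order, so it is hyperbolic and has an axis in $F\times C$. This axis projects to a line in $C$.
\end{proof}

\section{Just infinite CAT(0) groups}

We prove Theorem~\ref{thm:NoFix} in Section~\ref{sec:Products}, treat buildings in Section~\ref{sec:Buildings}, and conclude in Section~\ref{sec:Conclusion}. Two elementary observations will be used repeatedly.
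\begin{itemize}
\item If a finitely generated hereditarily just infinite group is not virtually cyclic, then all its finite-index subgroups have finite abelianisation.
\item A group with finite abelianisation that acts cocompactly on a CAT(0) space fixes no point at infinity. Otherwise it would preserve a Busemann function, which would then be bounded.
\end{itemize}

\subsection{Products}\label{sec:Products}

\begin{proof}[Proof of Theorem~\ref{thm:NoFix}.]
The space $X_1\times X_2$ is one-ended, so $\Gamma$ is not virtually cyclic. Suppose that $\gamma\in\Gamma$ normalises a compact open subgroup of $G_1\times G_2$. Then it normalises the two projections $U_1\leq G_1$ and $U_2\leq G_2$ of this subgroup, which are compact and open. We show that some non-zero power of $\gamma$ acts on $X_1$ by an element of $U_1$. The same then holds for $X_2$ by symmetry. So a non-zero power of $\gamma$ has bounded orbits, and $\gamma$ has finite order.

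Let $\Lambda\leq\Gamma$ be the preimage of $U_1$. It is normalised by $\gamma$.

\begin{claim}\label{claim:Slice}
The group $\Lambda$ acts geometrically on $X_2$.
\end{claim}

\noindent
The action is proper because $\Lambda$ has bounded orbits in $X_1$. Choose compact sets $D_i\subset X_i$ such that the $\Gamma$-translates of $D_1\times D_2$ cover $X_1\times X_2$, and fix $x_1\in X_1$. The set $\{g\in G_1\mid x_1\in gD_1\}$ is compact, so it meets finitely many cosets $U_1g$. Hence the elements $\eta\in\Gamma$ with $x_1\in\eta D_1$ lie in finitely many cosets $\Lambda\eta_1,\ldots,\Lambda\eta_m$. Considering the points $(x_1,x_2)$ with $x_2\in X_2$, we find $X_2=\Lambda\cdot\bigcup_j\eta_jD_2$. This proves Claim~\ref{claim:Slice}.

\medskip\noindent
In particular, $\Lambda$ has a finite generating set $\Sigma$. Assume that no non-zero power of $\gamma$ lies in $\Lambda$. Fix $x_2\in X_2$. By Claim~\ref{claim:Slice}, there are elements $\eta_n\in\Lambda\gamma^n$ with $d(x_2,\eta_nx_2)$ bounded. For $\sigma\in\Sigma$, the elements $\eta_n^{-1}\sigma\eta_n$ lie in $\Lambda$ and move $x_2$ a bounded distance, so they form a finite set. Hence there are $n\neq n'$ such that $\eta=\eta_{n'}\eta_n^{-1}$ commutes with all of $\Sigma$. Since $\eta\in\Lambda\gamma^{n'-n}$, we have $\eta\neq1$.

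The element $\eta$ centralises a group acting cocompactly on $X_2$, so it has bounded displacement on $X_2$. The elements of $\Gamma$ with bounded displacement on $X_2$ form a normal subgroup $\Gamma_0$. It is non-trivial, so it has finite index. Thus $\Gamma_0$ has finite abelianisation and acts cocompactly on $X_2$. But it fixes every point of the non-empty set $\partial X_2$, a contradiction.
\end{proof}

\subsection{Buildings}\label{sec:Buildings}

We use Euclidean buildings in the sense of Kleiner and Leeb \cite[Sections~3 and~4]{KL}. Let $X$ be an irreducible non-flat Euclidean building. Its Tits boundary is a thick spherical building, with a type map $\theta:\partial X\to\Delta$ to the model chamber. We need the following facts.
\begin{itemize}
\item The map $\theta$ is isometric on each chamber, and it is invariant under a finite-index subgroup of $\Isom(X)$.
\item For $x\in X$, the type $\theta(\xi)$ is a $1$-Lipschitz function of the direction of the ray $[x,\xi)$ at $x$. In particular, $\theta$ is continuous for the cone topology.
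\item When the types of $\xi$ and $\xi'$ are fixed, the angle $\angle_x(\xi,\xi')$ takes only finitely many values. This is the angle rigidity axiom.
\end{itemize}

\begin{prop}\label{prop:Building}
A group $\Gamma$ acting geometrically on a proper, irreducible, non-flat Euclidean building $X$ contains neither a rotation pair nor a product lattice.
\end{prop}

\begin{proof}
After passing to a finite-index subgroup, we may assume that $\Gamma$ preserves $\theta$.

Suppose that $\Gamma$ contains a rotation pair, and let $F$ be given by Lemma~\ref{lem:Screw}. The continuous map $\theta|_{\partial F}$ is invariant under a rotation of infinite order, so it is constant. But a short arc of $\partial F$ is a Tits geodesic and lies in an apartment. So it has a non-trivial subarc in a chamber, on which $\theta$ is injective. This is a contradiction.

Suppose that $\Gamma$ contains a product lattice $H$, and take $Z,z,N,A$ from Proposition~\ref{prop:Extend}. Let $v$ lie in the open positive Weyl chamber of $\fa$, and let $\xi\in\partial Z$ be the endpoint of the ray $t\mapsto e^{tv}z$. The group $N$ fixes $\xi$, and $HN$ is dense in $S$ by \cite{Vee}. The continuous map $g\mapsto\theta(g\xi)$ is constant on $HN$, so it is constant on $S$. By angle rigidity, the continuous map $g\mapsto\angle_z(\xi,g\xi)$ takes finitely many values. As $S$ is connected, it vanishes identically.

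Now let $g$ represent a non-trivial element of the Weyl group, and put $v'=\mathrm{Ad}(g)v$. We have $ge^{tv}z=e^{tv'}gz$, so $g\xi$ is the endpoint of the ray $t\mapsto e^{tv'}z$. Since $v'$ is not a positive multiple of $v$, the two rays make a positive angle at $z$ in the flat $Az$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:Conclusion}

An action on a CAT(0) space is \emph{minimal} if there is no proper non-empty closed convex invariant subspace. We use the following result of Caprace and Monod \cite[Theorem~1.6 and Addendum~1.8]{CM1}.

\begin{thm}[Caprace--Monod]\label{thm:CM}
Let $X$ be a proper CAT(0) space with finite-dimensional Tits boundary, on which $\Isom(X)$ acts minimally and with no fixed point at infinity. Then
$$X=\R^n\times M_1\times\cdots\times M_p\times Y_1\times\cdots\times Y_q,$$
where the $M_i$ and $Y_j$ are irreducible. An open finite-index subgroup of $\Isom(X)$ splits accordingly as $\Isom(\R^n)\times E_1\times\cdots\times E_p\times D_1\times\cdots\times D_q$. The $E_i$ are almost connected simple Lie groups with trivial centre, and the $D_j$ are totally disconnected.
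\end{thm}

\noindent
The Tits boundary of a proper cocompact CAT(0) space is finite-dimensional \cite{Kle}.

\begin{thm}\label{thm:Models}
Let $\Gamma$ be a hereditarily just infinite group acting geometrically and minimally on a proper CAT(0) space $X$. Assume that $X$ is a product of two unbounded spaces, a symmetric space of non-compact type, or a Euclidean building. If $\Gamma$ contains a rotation pair or a product lattice, then $\Gamma$ is linear.
\end{thm}

\begin{proof}
The group $\Gamma$ contains $\Z^2$, so it is not virtually cyclic. It therefore fixes no point at infinity, and Theorem~\ref{thm:CM} applies. By minimality, all the non-trivial factors are unbounded. Let $\Gamma'\leq\Gamma$ be the finite-index subgroup acting through the product group in that theorem. It is hereditarily just infinite, and it still contains a rotation pair or a product lattice.

Suppose that $n\geq1$ or $p\geq1$. Then $\Gamma'$ acts cocompactly on an unbounded factor through a linear Lie group. The image is infinite, so the kernel is trivial. Hence $\Gamma'$ is linear, and so is $\Gamma$. It remains to rule out the case $n=p=0$.

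Suppose that $n=p=0$ and $q\geq2$. Put $G_1=D_1$ and $G_2=D_2\times\cdots\times D_q$. By Proposition~\ref{prop:Scale} or Theorem~\ref{thm:Fix}, some element of infinite order in $\Gamma'$ normalises a compact open subgroup of $G_1\times G_2$. This contradicts Theorem~\ref{thm:NoFix}.

Suppose finally that $n=p=0$ and $q=1$. Then $X$ is irreducible and $\Isom(X)$ is totally disconnected. So $X$ is not a product, a symmetric space or a flat. It must be an irreducible non-flat Euclidean building, which contradicts Proposition~\ref{prop:Building}.
\end{proof}

\noindent
The last ingredient is rank rigidity. The geodesically complete case of the following statement is \cite[Theorem~A]{CLS1}, and the other case is \cite[Corollary~2]{CLS2}.

\begin{thm}[Cavallucci--Lytchak--Stadler]\label{thm:RR}
Let $\Gamma$ be an infinite group acting geometrically on a proper CAT(0) space $X$. Assume that $X$ is geodesically complete or contains a flat of dimension three. Then one of the following holds.
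\begin{itemize}
\item Some element of $\Gamma$ has an axis in $X$ that bounds no flat half-plane.
\item $\Gamma$ acts geometrically and minimally on a proper CAT(0) space that is a product of two unbounded spaces, a symmetric space of non-compact type, or a Euclidean building.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
Suppose that $\Gamma$ contains $L$, or contains a product lattice as in (ii). By Lemma~\ref{lem:Screw} or Proposition~\ref{prop:Extend}, the space $X$ satisfies the hypothesis of Theorem~\ref{thm:RR}.

Consider the first alternative of that theorem. Since $\Gamma$ is not virtually cyclic, it is then acylindrically hyperbolic \cite{Sis}, hence SQ-universal \cite{DGO}. So it has uncountably many normal subgroups, whereas a finitely generated just infinite group has only countably many. Thus the second alternative holds, and $\Gamma$ is linear by Theorem~\ref{thm:Models}. This proves (ii).

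Finitely generated linear groups are residually finite by Malcev's theorem, and $L$ is not residually finite \cite{LM}. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Simple}.]
A finitely generated infinite simple group is hereditarily just infinite, and it is not linear by Malcev's theorem. Apply Theorem~\ref{thm:Main}.
\end{proof}

\section{Final comments and questions}

\paragraph{Other lattices.}
The assumption that $S$ has at least two simple factors enters the proof of Theorem~\ref{thm:Fix} only through Monod's theorem. The rest of the argument applies to a uniform lattice in a simple Lie group of rank $\geq2$, provided that its action extends to the Lie group on a convex subspace. In rank one, the subspace $\fb$ of Lemma~\ref{lem:Admissible} is zero and the argument breaks down.

\begin{question}
Can a uniform lattice of $\mathrm{SU}(n,1)$ or $\mathrm{Sp}(n,1)$, with $n\geq2$, embed in a simple CAT(0) group?
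\end{question}

\paragraph{Low dimension.}
Both families of examples have virtual cohomological dimension at least three.

\begin{question}
Does every group acting geometrically on a CAT(0) $2$-complex embed in a simple CAT(0) group?
\end{question}

\paragraph{Cubulable groups.}
By the rank rigidity theorem of Caprace and Sageev \cite{CS}, an infinite simple cubulable group acts geometrically on a product of two unbounded CAT(0) cube complexes. The stabiliser of a vertex in one factor is then a uniform lattice on the other factor. It is residually finite, because it acts faithfully on a connected locally finite graph with a fixed vertex. So a negative answer to the following question would give a negative answer to \cite[Question~4.8]{Gen}.

\begin{question}
Does every cubulable group act properly on a locally finite CAT(0) cube complex that admits a residually finite uniform lattice?
\end{question}

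\end{document}
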